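\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{On formal spaces whose higher Whitehead products all vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct formal spaces which have Koszul homotopy Lie algebras, and
whose higher Whitehead products vanish over every field of
characteristic zero, but which are not coformal.
This answers a question of Flynn-Connolly, Moreno-Fern\'andez and Muro.

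The examples include a $4$-dimensional finite complex, and smooth
projective toric varieties of every dimension $\geq 3$.
For the class of spaces from which they are drawn, we determine exactly
when the products vanish.
\end{abstract}

\section*{Introduction}

By a theorem of Berglund \cite{Be}, a simply connected formal space with
Koszul cohomology is coformal, and a coformal space with Koszul homotopy
Lie algebra is formal.
If the hypotheses are paired the other way, the conclusion fails.
Thus $\CP^2$ is formal, and its homotopy Lie algebra is abelian, hence
Koszul, but it is not coformal.
In that case the failure is visible: there is a nonzero triple Whitehead
product.
Flynn-Connolly, Moreno-Fern\'andez and Muro \cite[\S4.2]{FMM} ask whether
it can be invisible.
That is, is there a formal space with Koszul homotopy Lie algebra and
vanishing higher Whitehead products, which is not coformal?

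We shall see that there is.
An example is obtained by taking the blow-up of $\CP^2$ at two points,
multiplying by $\CP^1$, and deleting a point.

In \S\ref{S.defs} we fix terminology and prove a lifting lemma.
In \S\ref{S.divide} we divide a Koszul algebra by an element of its top
weight $r\geq 3$.
The resulting formal space has a Koszul homotopy Lie algebra $L$, and
falls short of being coformal only at the last stage of a resolution
of $L$.
A Whitehead product can detect that stage only if its arguments generate
a subalgebra of homological dimension $r$.
In \S\ref{S.main} we use Poincar\'e duality to show that such
subalgebras are large, and deduce a condition under which all higher
products vanish.
This condition is shown in \S\ref{S.converse} to be necessary as well.

Manifolds and projective varieties satisfying it are given in
\S\ref{S.examples}.
We end with some notes on the ground field and on earlier work.

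\section{Definitions, and a lifting lemma}\label{S.defs}

We work over a field $K$ of characteristic zero.
Lie algebras will be graded in positive degrees, and finite-dimensional
in each degree, with the usual sign rules.
Their elements and subalgebras are understood to be homogeneous, and
``even'' and ``odd'' refer to degree.
We write $\LL(V)$ for the free Lie algebra on $V$, $*$ for the coproduct,
and $UL$ for the enveloping algebra of $L$.
A \emph{dgl} is a differential graded Lie algebra.

Spaces will be simply connected, of finite type.
By the \emph{model} of a space $X$ we mean its minimal Quillen model,
tensored with $K$.
Its homology is the homotopy Lie algebra $\pi_*(\Omega X)\otimes K$.
A dgl, or a space having it as model, is \emph{coformal} if it is
quasi-isomorphic to its homology with zero differential.
For the standard facts about models used below, see \cite{FHT,Ta}.

The model of a product of $s$ spheres is a free dgl $P$, with one
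generator $u_I$ for each nonempty $I\subseteq\{1,\dots,s\}$, and with
\begin{equation}\label{d.P}
\partial u_I\ =\ \textstyle\sum\ \pm\,[u_J,u_{I\setminus J}],
\end{equation}
the sum being over the unordered partitions of $I$ into two nonempty sets.

\begin{definition}[cf.\ \cite{Po,Al,Ta}]\label{D.Wh}
Let $M$ be a dgl, and $\alpha_1,\dots,\alpha_s\in H(M)$, where $s\geq 3$.
Form $P$ so that $u_i$ has the degree of $\alpha_i$.
Consider the dgl maps $\varphi$ into $M$, defined on the subalgebra
generated by the $u_I$ with $I\neq\{1,\dots,s\}$, such that each
$\varphi(u_i)$ represents $\alpha_i$.
The \emph{higher Whitehead product} $[\alpha_1,\dots,\alpha_s]$ is the
set of homology classes of the cycles
$\varphi(\partial u_{\{1,\dots,s\}})$.
It is \emph{defined} if it is nonempty, and it \emph{vanishes} if it
contains $0$.
\end{definition}

So the product vanishes just when some $\varphi$ extends to all of $P$.
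In that case we also say that the family $(\alpha_i)$ \emph{extends over
the product of spheres}.
Call the family \emph{commuting} if $[\alpha_i,\alpha_j]=0$ for all
$i\neq j$.
By (\ref{d.P}), this holds whenever the product is defined.

We next recall what we need about Koszul duality \cite{Be,PP}.
Let $B$ be a graded-commutative algebra of finite type which is $K$ in
degree $0$ and zero in degree $1$.
The model of a formal space with cohomology $B$ is
$M_B=(\LL(V),\partial)$, where $V$ is the desuspended dual of the
augmentation ideal and $\partial$ is dual to the multiplication.

Suppose $B$ has a second grading, by \emph{weight}, with
$B=\bigoplus_{i\geq 0}B_i$ and $B_0=K$.
Then $V=\bigoplus_{i\geq 1}V_i$.
We give $V_i$ the \emph{level} $i-1$, and extend levels additively to
brackets, so that $\partial$ lowers level by $1$.
The algebra $B$ is \emph{Koszul} if and only if $H(M_B)$ is concentrated
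in level $0$.
That homology is then
\[
L_B\ =\ \LL(V_1)\,/\,(\partial V_2),
\]
and the Lie algebras so obtained are the \emph{Koszul Lie algebras}.
In this case $K$ has a free resolution over $UL_B$ with terms
$UL_B\otimes B_i^*$, the Koszul resolution.
Accordingly, for any $L_B$-module $N$, the groups $H_i(L_B;N)$ are the
homology groups of the complex with maps
\begin{equation}\label{d.Koszul}
B_i^*\otimes N\ \longrightarrow\ B_{i-1}^*\otimes N,\qquad
b\otimes n\ \longmapsto\ \textstyle\sum_a \pm\,(x_a b)\otimes(e_a n).
\end{equation}
Here $(x_a)$ and $(e_a)$ are dual bases of $B_1$ and $V_1$, and $B$ acts
on $B^*$ by transposed multiplication.
If $B$ and $B'$ are Koszul, so is their fiber product $B\times_K B'$,
whose dgl is $M_B*M_{B'}$ and whose Lie algebra is $L_B*L_{B'}$.
We shall say that $B$ has \emph{length} $r$ if it is finite-dimensional
and $r$ is its top weight.

More generally, by a \emph{resolution} of a Lie algebra $L$ we shall mean
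a free dgl whose generators are assigned levels $\geq 0$, whose
differential lowers level by $1$, and whose homology is $L$,
concentrated in level $0$.
Every Lie algebra $\fa$ has a minimal resolution (its bigraded model),
in which the generators of level $i$ correspond to a basis of
$H_{i+1}(\fa)=H_{i+1}(\fa;K)$.

\begin{lemma}\label{L.lift}
Let $M$ be a resolution of $L$, let $r\geq 2$, and let $M'\subseteq M$ be
the subalgebra generated by the generators of levels $\leq r-2$.
Suppose $\alpha_1,\dots,\alpha_s$ is a commuting family in a subalgebra
$\fa\subseteq L$ such that $H_i(\fa)=0$ for all $i\geq r$.

Then there is a dgl map $P\to M'$ which carries each $u_i$ to a cycle
homologous in $M'$ to a representative of $\alpha_i$ of level $0$.
\end{lemma}

\begin{proof}
Let $Q$ be the minimal resolution of $\fa$.
We lift the inclusion $\fa\subseteq L$ to a level-preserving dgl map
$\varphi:Q\to M$, by induction on the levels of the generators.
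In level $0$ we choose representatives.
For a generator $q$ of level $1$, the element $\varphi(\partial q)$ has
image $0$ in $L$; for $q$ of higher level, it is a cycle of positive
level.
In either case it is a boundary, which gives us a value for $\varphi(q)$.
The generators of $Q$ have levels $\leq r-2$, so
$\varphi(Q)\subseteq M'$.

Since the family is commuting, (\ref{d.P}) shows that we get a dgl map
$P\to(\fa,0)$ by sending $u_i$ to $\alpha_i$ and the other $u_I$ to $0$.
As $P$ is free, this map lifts through the surjective quasi-isomorphism
$Q\to\fa$.
The composite of that lift with $\varphi$ has the asserted property.
\end{proof}

\section{Dividing by an element of top weight}\label{S.divide}

\begin{convention}\label{Cn.B}
From here through \S\ref{S.converse}, $B$ will be a Koszul algebra of
length $r\geq 3$, and $f$ a nonzero element of $B_r$, homogeneous of
degree $n$.
We put
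\[
R\ =\ B/(f),\qquad M\ =\ M_B*\LL(w),\qquad L\ =\ L_B*\LL(w),
\]
where $w$ is a new generator, of degree $n-2$ and level $0$, with
$\partial w=0$.
\end{convention}

Note that $(M,\partial)$ is the dgl of the Koszul algebra
$B\times_K H^*(S^{n-1};K)$, in which the class of the sphere has
weight $1$.
Hence $L$ is Koszul, and $(M,\partial)$ is its minimal resolution.

We now give $M$ a second differential $\partial'$.
It agrees with $\partial$ on $w$ and on $V_1,\dots,V_{r-1}$, while
\begin{equation}\label{d.perturb}
\partial' v\ =\ \partial v-\langle f,v\rangle\,w\qquad(v\in V_r).
\end{equation}
Its square is zero because no generator in $V_r$ occurs in the boundary
of any generator.
The derivation $\partial'-\partial$ lowers level by $r-1\geq 2$.

\begin{lemma}\label{L.homology}
The dgl $(M,\partial')$ is quasi-isomorphic to $M_R$.
The inclusion in $M$ of its part of level $0$ induces an isomorphism of
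Lie algebras $L\cong H(M,\partial')$.
\end{lemma}

\begin{proof}
The dgl $M_R$ is the subalgebra of $M$ generated by
$V_1,\dots,V_{r-1}$ and the kernel of $f$ on $V_r$.
Choose $v\in V_r$ with $\langle f,v\rangle=1$.
Then $w=\partial v-\partial'v$ with $\partial v\in M_R$, so we may use
$\partial'v$ in place of $w$ as a free generator.
Thus $(M,\partial')$ is the coproduct of $M_R$ with the acyclic dgl
$\LL(v,\partial'v)$, which gives the first assertion.

On levels $0$ and $1$ the two differentials agree, so we do get a Lie
algebra map $L\to H(M,\partial')$.
Let $z$ be a $\partial'$-cycle whose component $z_\ell$ of highest level
has $\ell>0$.
The component of $\partial'z$ of level $\ell-1$ is $\partial z_\ell$, so
this is zero, and hence $z_\ell=\partial y$ for some $y$ of level
$\ell+1$.
Then $z-\partial'y$ has components only in levels $<\ell$.
Repeating this step, we reach a cycle of level $0$.
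So our map is surjective.

Suppose next that $z$ has level $0$ and $z=\partial'y$.
If the highest component $y_\ell$ of $y$ has $\ell\geq 2$, then
$\partial y_\ell=0$, and the same step replaces $y$ by an element with
components in lower levels and the same boundary.
So we may assume that $y$ has components only in levels $\leq 1$.
Then $z=\partial y$, which is zero in $L$.
\end{proof}

\begin{corollary}\label{C.notcoformal}
A formal space with cohomology $R$ has the Koszul homotopy Lie algebra
$L$, and is not coformal.
\end{corollary}

\begin{proof}
If it were coformal, the minimal dgls $M_R$ and $(M,\partial)$ would be
quasi-isomorphic, hence isomorphic.
But the first has $\dim V-1$ generators and the second has $\dim V+1$.
\end{proof}

We shall identify $H(M_R)$ with $L$ by Lemma~\ref{L.homology}.
Higher Whitehead products are invariant under quasi-isomorphism, so they
can be computed in $(M,\partial')$.
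Now $\partial$ and $\partial'$ agree on the subalgebra $M'$ of
Lemma~\ref{L.lift}, since the generators in $V_r$ have level $r-1$.
That lemma therefore gives

\begin{corollary}\label{C.extend}
If a commuting family in $L$ lies in a subalgebra $\fa$ with
$H_i(\fa)=0$ for all $i\geq r$, then in $M_R$ it extends over the
product of spheres.\qed
\end{corollary}

\section{Subalgebras of full homological dimension}\label{S.main}

By a \emph{Poincar\'e} Koszul algebra of length $r$ we mean one, $A$,
for which $A_r$ is $1$-dimensional and the pairings
$A_i\times A_{r-i}\to A_r$ are perfect.
The cohomology of a closed simply connected manifold is of this sort
whenever it is Koszul.

\begin{convention}\label{Cn.PD}
In this section and the next, we assume further that
\[
B\ =\ A^1\times_K\dots\times_K A^m\qquad(m\geq 1),
\]
where each $A^j$ is a Poincar\'e Koszul algebra of length $r$, and that
$f$ has nonzero component in every $A^j_r$.
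We write $L^j$ for $L_{A^j}$, so that $L=L^1*\dots*L^m*\LL(w)$.
\end{convention}

The next lemma is a Lie-algebraic relative of Strebel's theorem
\cite{St} on subgroups of infinite index in Poincar\'e duality groups,
and its proof follows the same plan.

\begin{lemma}\label{L.large}
Let $\fa$ be any subalgebra of $L$.
Then $H_i(\fa)=0$ for $i>r$.
If $H_r(\fa)\neq 0$, then for some $j$, the subalgebra $\fa$ contains
every even element of $L^j$.
\end{lemma}

\begin{proof}
Let $N=UL\otimes_{U\fa}K$.
Since $UL$ is free over $U\fa$, we have $H_i(\fa)\cong H_i(L;N)$.
We compute the latter by the complex (\ref{d.Koszul}) for the algebra
$B\times_K H^*(S^{n-1};K)$.
This has no terms beyond the $r$-th, which proves the first assertion.

Its last map is the direct sum of the maps
$(A^j_r)^*\otimes N\to(A^j_{r-1})^*\otimes N$.
Let $b$ span $(A^j_r)^*$.
As $x_a$ runs over a basis of $A^j_1$, the elements $x_ab$ are linearly
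independent, by Poincar\'e duality.
So $b\otimes n$ is a cycle just when $n$ is annihilated by all the
generators $e_a$ of $L^j$.
Thus, up to shifts of degree,
\begin{equation}\label{d.invariants}
H_r(\fa)\ \cong\ \textstyle\bigoplus_j\ \{n\in N\mid L^j n=0\}.
\end{equation}

Now let $y$ be an even element of $L$ not in $\fa$.
Choose an ordered basis of $L$ which begins with $y$ and ends with a
basis of $\fa$.
By the Poincar\'e--Birkhoff--Witt theorem, $N$ has as a basis the ordered
monomials in the basis elements outside $\fa$ in which no odd element is
repeated.
Multiplication by $y$ carries distinct monomials of this sort to
distinct monomials of this sort, so it is injective on $N$.
Hence the $j$-th summand of (\ref{d.invariants}) is zero if $L^j$
contains such a $y$.
\end{proof}

Here is our main result.

\begin{theorem}\label{T.main}
Under Conventions~\textup{\ref{Cn.B}} and~\textup{\ref{Cn.PD}}, a formal
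space with cohomology $R$ has Koszul homotopy Lie algebra and is not
coformal.
Moreover, the following conditions on $M_R$ are equivalent.
\begin{itemize}
\item[\textup{(a)}] For every $j$, the even part of $L^j$ is nonabelian.
\item[\textup{(b)}] Every commuting family extends over the product of
spheres.
\item[\textup{(c)}] Every higher Whitehead product that is defined
vanishes.
\end{itemize}
\end{theorem}

\begin{proof}
The first sentence is Corollary~\ref{C.notcoformal}.

Assume (a), and let $\alpha_1,\dots,\alpha_s$ be a commuting family.
By the Jacobi identity, each $[\alpha_i,\alpha_i]$ commutes with every
$\alpha_k$, including $\alpha_i$.
So the subalgebra $\fa$ generated by the family is spanned by the
$\alpha_i$ and the $[\alpha_i,\alpha_i]$.
An even element commutes with itself; hence the even part of $\fa$ is
abelian, and so cannot contain the even part of any $L^j$.
By Lemma~\ref{L.large}, $H_i(\fa)=0$ for all $i\geq r$, and
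Corollary~\ref{C.extend} gives (b).

We noted in \S\ref{S.defs} that a product can be defined only on a
commuting family, so (b) implies (c).
That (c) implies (a) is Lemma~\ref{L.converse} below.
\end{proof}

Condition (a) is usually easy to check, by the following observation.

\begin{lemma}\label{L.finite}
If the even part $\fa$ of $L^j$ is abelian, then $L^j$ is
finite-dimensional, and $\dim\fa=r$.
\end{lemma}

\begin{proof}
An abelian even Lie algebra of dimension $d$ has $H_d\neq 0$, so
Lemma~\ref{L.large} gives $\dim\fa\leq r$.
A nonzero odd element $y$ with $[y,y]=0$ would span a subalgebra with
$H_i\neq 0$ for all $i$, which is likewise impossible.
So every nonzero odd $y\in L^j$ has $0\neq[y,y]\in\fa$.
This bounds the degrees occurring in $L^j$, which is therefore
finite-dimensional.

It follows that the graded module $UL^j\otimes_{U\fa}K$ is
finite-dimensional, so its part of top degree is annihilated by $L^j$.
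The computation that gave (\ref{d.invariants}), made in $L^j$ rather
than $L$, now shows that $H_r(\fa)\neq 0$.
Hence $\dim\fa=r$.
\end{proof}

\section{The converse}\label{S.converse}

This section is not needed for the examples of \S\ref{S.examples}.

\begin{lemma}\label{L.converse}
Suppose the even part $\fa$ of $L^1$ is abelian, and let
$\alpha_1,\dots,\alpha_r$ be a basis of $\fa$.
Then the product $[\alpha_1,\dots,\alpha_r]$ is defined, and does not
vanish.
\end{lemma}

\begin{proof}
Give $u_I$ the level $|I|-1$.
The induction in the proof of Lemma~\ref{L.lift} lifts the map $P\to\fa$
described there to a level-preserving map $P\to(M,\partial)$.
This carries the $u_I$ with $|I|<r$ into $M'$, where
$\partial=\partial'$.
So the product is defined.

Write $U=UL_B$, and regard it as a module by left multiplication.
Let $c\in H^r(L_B;U)=\Ext^r_U(K,U)$ be the class of the cochain
$f\otimes 1$ on the Koszul resolution.
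We claim that
\begin{equation}\label{d.restrict}
\text{the restriction of $c$ to $H^r(\fa;U)$ is nonzero.}
\end{equation}
Indeed, $H^r(L^1;U)\cong A^1_r\otimes(U/L^1U)$, and the image of $c$ there
is nonzero because $f$ has nonzero component in $A^1_r$.
Let $E=\Hom_{U\fa}(UL^1,K)$, which is finite-dimensional by
Lemma~\ref{L.finite}.
By Shapiro's lemma, restriction from $L^1$ to $\fa$ is the map on
$H^r(L^1;-)$ induced by the inclusion $K\otimes U\to E\otimes U$, where
$L^1$ acts diagonally.
The cokernel $(E/K)\otimes U$ is free over $UL^1$, since $U$ is.
So the inclusion splits, and restriction is injective.
This proves (\ref{d.restrict}).

For a free dgl $F=\LL(W)$ and a dgl map $g:F\to(L_B,0)$, we have a
change-of-rings map
\[
g^*:\ \Ext_U(K,U)\ \longrightarrow\ \Ext_{UF}(K,U),
\]
functorial in $(F,g)$.
It can be computed from the standard semifree resolution
$UF\otimes(K\oplus sW)$ of $K$.
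In this resolution the boundary of $sv$ is $v$ minus the result of
replacing the last letter $v'$ of each word of $\partial v$ by $\pm sv'$.

Let $\rho:(M,\partial')\to L_B$ send $V_1$ to itself and all other
generators to zero.
The resolution for $UM$ maps to the Koszul resolution
$U\otimes(K\oplus sV)$, by applying $\rho$ and sending $sw$ to zero.
By (\ref{d.perturb}), the element $sw$ occurs in the boundary of a
generator only through the term $\pm\langle f,v\rangle\,sw$ in the
boundary of $sv$, for $v\in V_r$.
Hence $f\otimes 1$ pulls back, up to sign, to the coboundary of the
cochain which is $1$ on $sw$ and $0$ on the other generators.
So $\rho^*c=0$.

Now suppose that our product vanishes, and let
$\psi:P\to(M,\partial')$ be a map witnessing this.
Then $g=\rho\psi$ satisfies $g(u_i)=\alpha_i$ and $g^*c=0$.
We shall contradict (\ref{d.restrict}).

The resolution for $UP$ has generators $s_I$ for
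$I\subseteq\{1,\dots,r\}$, including $s_\emptyset=1$.
The boundary of $s_I$ is $\sum\pm u_J\,s_{I\setminus J}$, summed over the
nonempty $J\subseteq I$.
So on the complex of $U$-valued cochains, graded by $|I|$, the
differential has the form $d=d_1+d_2+\cdots$, where $d_k$ raises $|I|$
by $k$, and $d_1$ is the Chevalley--Eilenberg differential of $\fa$.

Using the exactness of the Koszul resolution, we can construct, by
induction on $|I|$, a comparison map over $g$ which sends $s_I$ into
$\bigoplus_{i\leq|I|}U\otimes B_i^*$.
Its components with $i=|I|$ form a comparison map for the inclusion
$\fa\subseteq L_B$.
Thus $g^*c$ is represented by a cochain $t$ concentrated at $|I|=r$,
whose class with respect to $d_1$ is the restriction of $c$ to $\fa$.

Since $g^*c=0$, we can write $t=dz$.
Now $U$ is free over $U\fa$, a polynomial ring in $r$ variables, so $d_1$
is exact in the positions $|I|<r$.
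If the lowest component of $z$ has $|I|<r-1$, it is annihilated by $d_1$,
and so can be removed by subtracting from $z$ a $d$-coboundary.
After finitely many such steps, $z$ has components only at
$|I|\geq r-1$.
Then $t=d_1z$, contrary to (\ref{d.restrict}).
\end{proof}

The most familiar case of this lemma is that in which $m=1$ and $A^1$ is
the cohomology of a product of $r$ odd spheres.
Then $R$ is the cohomology of the fat wedge, and the product in question
is the attaching map of the missing top cell.

\section{Examples}\label{S.examples}

We shall get our Poincar\'e Koszul algebras from simplicial spheres.
Let $\Delta$ be a triangulation of $S^{r-1}$ which is \emph{flag}; i.e.,
all of whose minimal nonfaces have two vertices.
Attach to each vertex a vector in $\Q^r$, in such a way that the vectors
of every facet are independent.
The $r$ coordinates of these vectors give $r$ linear forms in the
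Stanley--Reisner ring $K[\Delta]$, whose variables we place in degree $2$
and weight $1$.
The ring is Gorenstein and these forms are a regular sequence, so the
quotient $A$ is a Poincar\'e algebra of length $r$, whose Hilbert series
is the $h$-polynomial of $\Delta$ \cite{Sta}.
Moreover $A$ is Koszul, since this property holds for quadratic monomial
rings and passes to quotients by regular sequences of linear forms
\cite{PP}.

Take for $\Delta$ the join $\Delta_r$ of a pentagon with $r-2$ copies of
$S^0$.
Then, with respect to weight, $A$ and $UL_A$ have the Hilbert series
\begin{equation}\label{d.Hilb}
(1+3t+t^2)(1+t)^{r-2}\qquad\text{and}\qquad
\frac{1}{(1-3t+t^2)(1-t)^{r-2}}\,.
\end{equation}
The coefficients of the second series grow exponentially, so $L_A$ is
infinite-dimensional.
By Lemma~\ref{L.finite}, its even part is nonabelian, whatever the
field $K$.

In particular, this applies to the cohomology of the toric variety
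\[
Y_r\ =\ S\times(\CP^1)^{r-2},
\]
where $S$ is the blow-up of $\CP^2$ at two points, whose fan is a
pentagon.

\begin{corollary}\label{C.manifolds}
For $r\geq 3$, let $X$ be the complement of a point in $Y_r$, or the
connected sum $Y_r\,\#\,Y_r$.
Then $X$ is formal, has Koszul homotopy Lie algebra, and is not coformal;
and over every field of characteristic zero, all of its higher Whitehead
products that are defined vanish.
\end{corollary}

\begin{proof}
The manifold $Y_r$ is K\"ahler, hence formal \cite{DGMS}.
Deleting a point deletes the top generator from the model.
Forming a connected sum replaces the two top generators by one, whose
boundary is the sum of theirs.
So the model of $X$ is $M_R$, for an algebra $R$ as in
Convention~\ref{Cn.PD} with $m=1$, respectively $m=2$, and with each
$A^j=H^*(Y_r;K)$.
Now apply Theorem~\ref{T.main}.
\end{proof}

For $r=3$, the first of these spaces has the homotopy type of a complex
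with four $2$-cells and four $4$-cells.
No complex of smaller dimension will do, since a simply connected
complex of dimension $\leq 3$ is rationally a wedge of spheres, and so is
coformal.

We can also make the example algebraic.

\begin{corollary}\label{C.toric}
For every $r\geq 3$, there is a smooth projective toric variety of
complex dimension $r$ with all the properties listed in
Corollary~\textup{\ref{C.manifolds}}.
\end{corollary}

\begin{proof}
Let $\Delta'\cong\Delta_r$ be the simplicial complex of the fan of $Y_r$,
and let $\sigma=\{1,\dots,r\}$ be a facet.
Blow up the corresponding fixed point.
This subdivides $\sigma$ by a new vertex $p_0$.
Next, for $i=1,\dots,r-1$ in turn, subdivide the edge $\{p_{i-1},i\}$ by a
new vertex $p_i$.
Finally, subdivide the edge $\{p_0,p_1\}$.
Each of these subdivisions is effected by blowing up a smooth invariant
subvariety, so we obtain a smooth projective toric variety $X$.
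It is simply connected and formal.

The simplices lying within $\sigma$, together with $\sigma$ itself as one
more facet, form a sphere $\Delta''$.
After the first blow-up, this is the boundary of the simplex on
$\{p_0,1,\dots,r\}$.
Subdividing $\{p_0,1\}$ turns it into the join of the $0$-sphere
$\{p_0,1\}$ with the boundary of the simplex on $\{p_1,2,\dots,r\}$.
Continuing, we reach the join of the $r$ zero-spheres $\{p_{i-1},i\}$,
and the last subdivision turns the join of the first two of these into a
pentagon.
So $\Delta''\cong\Delta_r$.
The complex of $X$ is the union of $\Delta'$ and $\Delta''$, with the
facet $\sigma$ removed.

Let $x_1,\dots,x_r$ be the variables of the vertices of $\sigma$, and let
$y$ and $z$ be the families of variables of the other vertices of
$\Delta'$ and of $\Delta''$.
By the Danilov--Jurkiewicz theorem \cite[\S5.2]{Fu}, the ring
$H^*(X;K)$ is the Stanley--Reisner ring of the complex of $X$ modulo the
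linear relations given by the ray vectors.
We may write these as
\[
x_i\ =\ \lambda_i(y)+\mu_i(z)\qquad(i=1,\dots,r).
\]
Put $A^1=K[\Delta']/(x_i-\lambda_i)$ and $A^2=K[\Delta'']/(x_i-\mu_i)$.
These are both algebras of the sort described by (\ref{d.Hilb}).

The minimal nonfaces of the complex of $X$ are the pairs consisting of a
$y$-vertex and a $z$-vertex, the nonedges of $\Delta'$ and of $\Delta''$,
and $\sigma$.
Each nonedge of $\Delta'$ contains a $y$-vertex; so modulo the products
$y_az_b$, it gives the same relation among the $y$'s as it does in $A^1$.
The same holds for $\Delta''$ and $A^2$.
Hence
\[
H^*(X;K)\ =\ (A^1\times_K A^2)\,/\,
(\lambda_1\cdots\lambda_r+\mu_1\cdots\mu_r).
\]
Neither summand of the last relation is zero, since otherwise the socle
of this ring would have dimension $>1$, contradicting Poincar\'e duality
for $X$.
So Theorem~\ref{T.main} applies.
\end{proof}

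We remark that condition (a) does not force the $L^j$ to be
infinite-dimensional.
Let $A=\Lambda(y_1,y_2)[x]/(x^2-y_1y_2)$, with $y_1$, $y_2$, $x$ of
degrees $3$, $5$, $4$.
This is a Poincar\'e Koszul algebra of length $3$, and $L_A$ is
$4$-dimensional; but its even part is a Heisenberg algebra.

\section{Further notes}\label{S.notes}

\subsection{The ground field}
We have asked that the products vanish over every $K$, because over $\Q$
they can do so for arithmetic reasons.
Consider the formal space with cohomology $\Q[x,y]/(x^2+y^2,\,x^3)$,
where $x$ and $y$ have degree $2$.
Its Sullivan model has two further generators, $a$ and $b$, with
$da=x^2+y^2$ and $db=x^3$.
Its homotopy Lie algebra is Koszul, being dual to
$\Q[x,y]/(x^2+y^2)\otimes\Lambda(b)$.
That algebra is infinite-dimensional, so the space is not coformal.

The $2$-spheres in a commuting family give pairwise orthogonal vectors in
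$\Q^2$, at most two of which can be nonzero.
So the linear combinations of spherical classes that the family assigns
to $x$ and $y$ satisfy both relations in the cohomology of the product
of spheres, and the family extends over that product.
Thus this space answers the question of \cite{FMM} over $\Q$.
But over $\Q(\sqrt{-1})$ there is a nonzero isotropic vector $e$, and
$[e,e,e]$ is a nonzero multiple of the class dual to $b$, with no
indeterminacy.

\subsection{Related results}
Lemma~\ref{L.homology} has several forerunners.
For Gorenstein rings, the effect of dividing by the socle was determined
by Levin and Avramov \cite{LA}, and connected sums were studied by
Ananthnarayan, Avramov and Moore \cite{AAM}.
The topological counterpart is the theorem of Halperin and Lemaire
\cite{HL} on the inertness of the top cell.
I have given a direct proof because we needed to know exactly where the
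two differentials on $M$ differ.
For the use of higher Whitehead products as obstructions to coformality,
see Buijs and Moreno-Fern\'andez \cite{BM}.

The authors of \cite{FMM} suggest looking for an example by means of a
Lie analog of their determinant Massey products.
No such operation has been used here; we detected the failure of
coformality by counting generators.
I do not know whether an operation of that kind detects the term
$\langle f,v\rangle\,w$ of (\ref{d.perturb}) in the spaces of
\S\ref{S.examples}.

\end{document}
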